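# Threshold estimation in oscillating Brownian motion for every volatility contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating Brownian motion with unknown threshold $\rho$ and unknown volatility levels $\alpha<\beta$ is observed at $n$ equidistant times. For fixed levels and step size $n^{-\gamma}$, $\gamma\in[0,1)$, Brutsche, Hahn and Rohde obtained a Poisson-type limit for the profile MLE of $\rho$. We determine the behavior of this estimator for arbitrary step sizes and every order of the contrast $\delta=\log(\beta/\alpha)$, which may vanish or diverge. The profile MLE locates the threshold if and only if $n\delta^2/\log\log n\to\infty$. Under this condition we find its rate, which is minimax optimal, and its limit law. The law has five phases, with a transition at $\delta\asymp n^{-1/4}$ across which the normalized error doubles. On the boundary $n\delta^2\asymp\log\log n$ we compute the limiting probability of success. A penalized version without tuning parameters has the same limits whenever $n\delta^2\to\infty$, a condition that no estimator can dispense with.

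## 1. Introduction and preliminaries

A particle diffusing through two adjacent media changes its mobility whenever it passes the interface. The basic model for this is the oscillating Brownian motion (OBM) of Keilson and Wellner (1978), the unique strong solution of
$$dX_t=\sigma_{\rho,\alpha,\beta}(X_t)\,dW_t,\qquad \sigma_{\rho,\alpha,\beta}(x)=\alpha\mathbf 1\{x<\rho\}+\beta\mathbf 1\{x\ge\rho\}.$$
We want to recover $\rho$ from $X_0,X_\Delta,\dots,X_{n\Delta}$. The process is null-recurrent and its likelihood jumps as a function of $\rho$.

Brutsche and Rohde (2025) treated $\Delta=1/n$ with known levels. They showed that the MLE converges at rate $n$ to the maximizer of a drifted Poisson process whose intensity is a local time. Brutsche, Hahn and Rohde (2026, Theorem 2.1) obtained the same limit for the profile MLE, with unknown levels and $\Delta=n^{-\gamma}$, $\gamma\in[0,1)$, together with $\sqrt n$-consistency of the estimated levels. For a known threshold, mixed normal limits for estimators of the levels are due to Lejay and Pigato (2018).

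All these results keep $\alpha\ne\beta$ fixed. They leave open how small a change of volatility can be located, and for which contrasts the Poisson approximation is the right one. We answer both questions by letting all parameters depend on $n$. With $\delta=\log(\beta/\alpha)>0$, the outcome is as follows.

| Contrast | Error of the profile MLE, in units of $\alpha\sqrt{\Delta/n}$ | Limit |
|---|---|---|
| $n\delta^2=O(1)$ | no estimator locates $\rho$ | |
| $1\ll n\delta^2=O(\log\log n)$ | order $n$ with positive probability | |
| $\log\log n\ll n\delta^2\ll\sqrt n$ | $\delta^{-2}$ | Brownian argmax, factor $1/2$ |
| $n\delta^2\asymp\sqrt n$ | $\delta^{-2}$ | argmax of a non-Brownian Gaussian process |
| $\sqrt n\ll n\delta^2\ll n$ | $\delta^{-2}$ | Brownian argmax, factor $1/4$ |
| $\delta\asymp1$ | $1$ | Poisson argmax |
| $\delta\to\infty$ | $1$ | one-sided exponential |

The theorem of Brutsche, Hahn and Rohde belongs to the sixth row. Our proof uses their scaling observation but not their limit theorem.

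Vanishing threshold effects with Brownian limits are familiar in regression from Hansen (2000). The closest result of this type is by Chen and Stengos (2026), who study a regression with a nearly integrated threshold variable and a fixed compact search region. They obtain a Brownian argmax scaled by a local time for effects $n^{-a}$, $0<a<1/4$. In our model the threshold acts on the dynamics between the observation times, which causes the change of constant in the table. Moreover, the threshold is searched over the whole line.

For a change point in time, the iterated logarithm condition is classical (Csörgő and Horváth, 1997). The idea of removing it by penalizing unbalanced splits appears in Verzelen, Fromont, Lerasle and Reynaud-Bouret (2023). Here the competing splits lie near the extremes of the path, whose location depends on the increments being tested.

Section 2 states the results. Section 3 reduces the main proofs to four steps, which are carried out in Sections 4–7. Section 8 contains the remaining proofs.

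## 2. Main results

Write $\varphi_\sigma$ for the $N(0,\sigma^2)$ density and $\varphi=\varphi_1$. For $\theta=(\rho,a,b)$ put
$$u=\frac{x-\rho}{\sigma_\theta(x)},\qquad v=\frac{y-\rho}{\sigma_\theta(y)},\qquad \kappa=\frac{b-a}{b+a}.$$
The transition density over one unit of time is (Keilson and Wellner, 1978)
$$p_\theta(x,y)=\frac{\varphi(v-u)}{\sigma_\theta(y)}\Big(1-\kappa\operatorname{sgn}(v)e^{-2(uv)_+}\Big),\tag{2.1}$$
taken left-continuous in $y$. Other step sizes follow by Brownian scaling. Differentiating in $\rho$ gives, for $\rho<\rho'$,
$$\log\frac{p_{\rho',a,b}}{p_{\rho,a,b}}(x,y)=2\log\frac ba\,\mathbf 1\{\rho<y\le\rho'\}-\int_\rho^{\rho'}K_{a,b}(x-w,y-w)\,dw,\tag{2.2}$$
where, with $u,v,\sigma$ evaluated at threshold $0$,
$$K_{a,b}(x,y)=\frac{2\kappa\,(|u|+|v|)}{\sigma(y)\,\big(e^{2(uv)_+}-\kappa\operatorname{sgn}v\big)}.\tag{2.3}$$

Let $L(\theta)$ be the log-likelihood. When $\rho$ equals an observation we take the larger of the two one-sided limits, as Brutsche, Hahn and Rohde do. This assigns that observation to the side with the smaller volatility.

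By (2.2), $L$ is monotone in $\rho$ between the order statistics $X_{(1)}<\dots<X_{(n)}$ of $X_\Delta,\dots,X_{n\Delta}$, strictly so if $a\neq b$. Hence the profile likelihood $\bar L(\rho)=\sup_{a,b>0}L(\rho,a,b)$ is maximized at an order statistic. The *profile MLE* $\hat\rho_n$ is any $X_{(i)}$ maximizing $\bar L$. The *penalized estimator* $\tilde\rho_n$ is any $X_{(i)}$ maximizing
$$\bar L(X_{(i)})+\log\big(i(n+1-i)\big).$$
The associated levels $(\hat\alpha_n,\hat\beta_n)$ and $(\tilde\alpha_n,\tilde\beta_n)$ attain the supremum in $\bar L$ up to $1/n$. All choices are measurable, and the levels are arbitrary if the supremum is infinite.

The step size $\Delta_n>0$, the starting point $x_n$ and the true parameter $(\rho_n,\alpha_n,\beta_n)$ may depend on $n$. By reflection we take $\delta_n=\log(\beta_n/\alpha_n)>0$. We assume throughout that
$$\frac{x_n-\rho_n}{\alpha_n\sqrt{n\Delta_n}}\longrightarrow x_*\in\mathbb R.$$
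For fixed parameters this covers every scheme with $n\Delta_n\to\infty$, where $x_*=0$, and also infill sampling. Let $\mathcal E_n$ be the event that the path hits $\rho_n$ by time $n\Delta_n$. If $x_*=0$, then $\mathbb P(\mathcal E_n)\to1$.

To describe the limits, put $K(x,y)=(|x|+|y|)e^{-2(xy)_+}$ and
$$\chi_\rho(x,y)=2\big(\mathbf 1\{y\le\rho\}-\mathbf 1\{y\le0\}\big)-\int_0^\rho K(x-w,y-w)\,dw,$$
$$V(\rho)=\iint\chi_\rho(x,y)^2\varphi(y-x)\,dx\,dy .$$
Lemma 5.1 shows that $V(\rho)\sim4|\rho|$ at zero and $V(\rho)\sim2|\rho|$ at infinity. Accordingly, set
$$V_0(z)=4|z|,\qquad V_h(z)=V(hz)/h\quad(0<h<\infty),\qquad V_\infty(z)=2|z|.$$
Let $G_h$ be the continuous centered Gaussian process with stationary increments and variance function $V_h$.

Every parameter sequence has a subsequence in one of the following regimes. Each regime comes with a rate $r_n$, a local time $\Lambda$, and a variable $Z$ whose law is specified conditionally on the underlying limit path.

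**(G)** $\delta_n\to\delta_*=0$ and $h_n:=1/(\delta_n^2\sqrt n)\to h\in[0,\infty]$. Here $r_n=\delta_n^2\alpha_n^{-1}\sqrt{n/\Delta_n}$, and $Z$ maximizes $G_{h/\Lambda}-V_{h/\Lambda}/2$.

**(P)** $\delta_n\to\delta_*\in(0,\infty)$. Here $r_n=\alpha_n^{-1}\sqrt{n/\Delta_n}$, and $Z$ maximizes
$$\Pi(w)=2\delta_*N(w)-(1-e^{-2\delta_*})w.$$
The function $N$, with $N(0)=0$, is the increasing right-continuous counting function of a Poisson process with intensity $1$ on $(-\infty,0)$ and $e^{-2\delta_*}$ on $(0,\infty)$.

**(E)** $\delta_n\to\infty$. Here $r_n=\alpha_n^{-1}\sqrt{n/\Delta_n}$, and $-Z$ is standard exponential.

In (G) and (P), the limit path $\bar X$ is an OBM on $[0,1]$ with parameter $(0,1,e^{\delta_*})$, started at $x_*$. Its semimartingale local time at $0$ is $\Lambda$, and $A_-,A_+$ are the times it spends below and above $0$. In (E), $\Lambda$ is twice the local time at $0$ of a Brownian motion on $[0,1]$ started at $x_*\wedge0$. If $x_*=0$, then $\Lambda>0$ almost surely.

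**Theorem 2.1.** *Suppose that $n\delta_n^2/\log\log n\to\infty$. In each of the regimes (G), (P) and (E),*
$$r_n(\hat\rho_n-\rho_n)\xrightarrow{\ \mathcal D\ }Z/\Lambda,$$
*where the left side is conditioned on $\mathcal E_n$ and the right side on $\{\Lambda>0\}$. In (G) and (P) this holds jointly with*
$$\sqrt{2n}\,\Big(\log\frac{\hat\alpha_n}{\alpha_n},\ \log\frac{\hat\beta_n}{\beta_n}\Big)\xrightarrow{\ \mathcal D\ }\Big(\frac{\eta_-}{\sqrt{A_-}},\ \frac{\eta_+}{\sqrt{A_+}}\Big),$$
*where $\eta_\pm$ are standard normal and independent of each other and of $(\bar X,Z)$.*

Let $Z^*$ maximize a two-sided Brownian motion with drift $-|z|/2$. In regime (G), $Z$ has the law of $Z^*/4$ if $\delta_n\gg n^{-1/4}$, and of $Z^*/2$ if $\delta_n\ll n^{-1/4}$. In the first case the error is smaller than one increment, and the information comes from the jump of the transition density. In the second case the error spans many increments, and the information comes from their variance.

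The hypothesis of Theorem 2.1 cannot be weakened. Note that for small contrast the range of the entire path has order $\alpha_n\sqrt{n\Delta_n}$.

**Theorem 2.2.** *Suppose that $n\delta_n^2/\log\log n\to c_*\in[0,\infty)$. Let $\epsilon_n\to0$ with $\epsilon_n\log\log n\to\infty$. Then*
$$\mathbb P\big(|\hat\rho_n-\rho_n|\le\epsilon_n\alpha_n\sqrt{n\Delta_n}\ \big|\ \mathcal E_n\big)\longrightarrow\mathbb P(c_*A_-A_+>1\mid\Lambda>0)<1.$$
*For $x_*=0$, the limit is $0$ if $c_*\le4$ and $\frac2\pi\arccos(2/\sqrt{c_*})$ if $c_*>4$.*

The penalty removes this failure.

**Theorem 2.3.**

*(a) The conclusions of Theorem 2.1 hold for $(\tilde\rho_n,\tilde\alpha_n,\tilde\beta_n)$ whenever $n\delta_n^2\to\infty$.*

*(b) Let $x_*=0$ and $n\delta_n^2\to\infty$. In each regime and for every $w>0$,*
$$\liminf_{n\to\infty}\ \inf_{\check\rho}\ \max_{\rho\in\{\rho_n,\ \rho_n+2w/r_n\}}\mathbb P_{\rho,\alpha_n,\beta_n}\big(|\check\rho-\rho|\ge w/r_n\big)>0,$$
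*where the infimum is over all estimators.*

*(c) If $x_*=0$ and $n\delta_n^2$ is bounded, the bound in (b) holds with $1/r_n$ replaced by $\alpha_n\sqrt{n\Delta_n}$. It remains true if the event is intersected with the event that the path hits $\rho$.*

**Statistical implications.** In practice the regime is unknown, and moderate contrasts can already lie in the transition. The levels $(0.5,0.65)$ simulated by Brutsche, Hahn and Rohde give $h_n\approx0.65$ for $n=500$ and $h_n\approx0.46$ for $n=1000$. The parametric bootstrap avoids having to choose a regime.

**Corollary 2.4.** *Let $x_*=0$ and $n\delta_n^2\to\infty$. Let $q^*_p$ be the $p$-quantile of the penalized estimator for an OBM with parameter $(0,\tilde\alpha_n,\tilde\beta_n)$, started at $0$ and observed on the same grid. For $p\in(0,1)$, the interval $[\tilde\rho_n-q^*_{1-p/2},\ \tilde\rho_n-q^*_{p/2}]$ covers $\rho_n$ with probability tending to $1-p$.*

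## 3. Preview of the proofs of Theorems 2.1, 2.2 and 2.3(a)

Both estimators are equivariant under affine changes of scale. Replacing $X_t$ by $(X_{t\Delta_n}-\rho_n)/(\alpha_n\sqrt{\Delta_n})$, we may therefore assume
$$\Delta_n=1,\qquad \theta_0=(0,1,\beta),\qquad \beta=e^{\delta},\qquad X_0/\sqrt n\to x_*,$$
where $\theta_0$ is the true parameter and the index $n$ is dropped. Write $p_0,\sigma_0$ for $p_{\theta_0},\sigma_{\theta_0}$, and $\mathbb E_{k-1}$ for expectation given the path up to time $k-1$. Put
$$\Sigma g=\sum_{k=1}^ng(X_{k-1},X_k),\qquad f_\theta=\log\frac{p_\theta}{p_0},\qquad \ell(\theta)=\Sigma f_\theta,$$
$$H_x(\theta)=1-\int\sqrt{p_\theta(x,y)p_0(x,y)}\,dy,\qquad H(\theta)=\sum_{k=1}^nH_{X_{k-1}}(\theta).$$
The signal strength and the local coordinates are
$$D=\sqrt n\,\delta,\qquad z=\delta^2\sqrt n\,\rho,\qquad s=\sqrt n\log a,\qquad t=\sqrt n\log(b/\beta),$$
and $d(\theta)^2=|z|+s^2+t^2$. "With high probability" means outside an event whose probability tends to zero.

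In (G) and (P), we realize the processes $\bar X^n_r=X_{nr}/\sqrt n$, $r\in[0,1]$, as strong solutions driven by one Brownian motion $\bar W$. Their starting points and levels converge. The stability theorem of Le Gall (1983, Theorem 1.5) then gives $\bar X^n\to\bar X$ uniformly in probability. In particular, $\mathbf 1_{\mathcal E_n}\to\mathbf 1\{\Lambda>0\}$ in probability.

For each $\epsilon>0$, Lemma 4.2 provides $\zeta\in(0,1)$ and events $\Omega_n$ with $\limsup_n\mathbb P(\{\Lambda>0\}\setminus\Omega_n)\le\epsilon$ on which
$$\#\{0\le k<n:X_k\in[j,j+1)\}\ \begin{cases}\le\sqrt n/\zeta&\text{for all }j\in\mathbb Z,\\ \ge\zeta\sqrt n&\text{for }|j|\le3\zeta\sqrt n.\end{cases}\tag{3.1}$$
Since $\epsilon$ is arbitrary, it suffices to work on $\Omega_n$. In Steps I–III, constants may depend on $\zeta$ and $\sup_n\delta_n$, except in Lemma 4.3.

**Step I. Localization.** For a constant $M$, define the central and the remote parameters by
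$$\Theta_c=\{|\rho|\le\zeta\sqrt n,\ a,b\in[1/M,M]\},$$
$$\Theta_r=\{\rho>\zeta\sqrt n,\ |s|\le\tfrac12\log n\}\cup\{\rho<-\zeta\sqrt n,\ |t|\le\tfrac12\log n\}.$$
In $\Theta_r$, the threshold ranges over $X_0,\dots,X_n$.

**Proposition 3.1.** *In (G) and (P) there are $M,C$ such that the following holds on $\Omega_n$ with high probability. Each of the two estimators lies in $\Theta_c$, or it lies in $\Theta_r$ and $D^2\le C\log n$.*

**Step II. Central parameters.**

**Proposition 3.2.** *Consider (G) or (P).*

*(a) On $\Omega_n$ we have $\sup_{\Theta_c}\ell=O_P(1)$. Every random $\theta_n\in\Theta_c$ with $\ell(\theta_n)\ge-O_P(1)$ satisfies $d(\theta_n)=O_P(1)$.*

*(b) Let $D\to\infty$. Suppose that, on $\{\Lambda>0\}$, we have $d(\theta_n)=O_P(1)$ and $\ell(\theta_n)\ge\sup_{d\le R}\ell-o_P(1)$ for every $R$. Then $\theta_n$ has the limit law of Theorem 2.1.*

**Step III. Remote parameters.** Let $\operatorname{pen}(\rho)$ be the logarithm of $\#\{k\ge1:X_k\le\rho\}\cdot\#\{k\ge1:X_k\ge\rho\}$.

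**Proposition 3.3.** *Let $D^2=O(\log n)$. The following hold on $\Omega_n$.*

*(a) $\sup_{\Theta_r}\ell\le C\log\log n-cD^2+O_P(1)$.*

*(b) $\sup_{\Theta_r}(\ell+\operatorname{pen})\le2\log n-cD^2+O_P(1)$.*

*(c) If $D^2/\log\log n\to c_*<\infty$, then $\sup_{\Theta_r}\ell$ tends in probability to $-\infty$ on $\{c_*A_-A_+>1\}$ and to $+\infty$ on $\{c_*A_-A_+<1\}$.*

**Step IV. Diverging contrast.**

**Proposition 3.4.** *In (E), on $\mathcal E_n$ and with high probability, both threshold estimators equal the largest negative value $\rho^-$ among $X_1,\dots,X_n$. Their levels satisfy $a\to1$ and $b\to\infty$ in probability. Moreover, $\sqrt n\rho^-\to Z/\Lambda$ in the sense of Theorem 2.1.*

*Proof of Theorem 2.1.* Proposition 3.4 settles (E). In the other regimes, the profile MLE satisfies $\ell\ge\sup\ell-1/n\ge-1$. By Propositions 3.1 and 3.3(a) it is central, and Proposition 3.2 applies. ∎

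*Proof of Theorem 2.2.* On $\{c_*A_-A_+>1\}$ the estimator is central by Proposition 3.3(c). Proposition 3.2(a) then gives $|\hat\rho_n|=O_P(\sqrt n/\log\log n)$. On $\{c_*A_-A_+<1\}$ the remote supremum diverges while the central one is $O_P(1)$, so $|\hat\rho_n|>\zeta\sqrt n$.

Given $\Lambda>0$, the Brownian occupation time $A_+=1-A_-$ has a positive density on $(0,1)$. So equality has probability zero, and the limit is less than one. For $x_*=0$, Lévy's arcsine law shows that $4A_-A_+$ has the law of $\sin^2(\pi U)$ with $U$ uniform on $(0,1)$. This gives the formula. ∎

*Proof of Theorem 2.3(a).* Again only (G) and (P) remain. By (3.1), the penalty equals $2\log n+O(1)$ on $\Theta_c$. It oscillates by $o(1)$ on $\{d\le R\}$, where $|\rho|\le R^2\sqrt n/D^2$.

A maximizer of $\ell$ over $\Theta_c$ has $d=O_P(1)$. Since $D\to\infty$, it is with high probability an interior point with $a<b$, so its threshold is an order statistic. Its penalized value is at least $2\log n-O(1)$. Proposition 3.3(b) therefore excludes $\Theta_r$, and both parts of Proposition 3.2 apply to the penalized estimator. ∎

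## 4. Details on Step I

We often use the following standard inequality. If $I_k\in[0,1]$ are adapted, $S=\sum I_k$ and $\bar S=\sum\mathbb E_{k-1}I_k$, then convexity gives
$$\mathbb E\exp\big(\lambda S-(e^\lambda-1)\bar S\big)\le1,\qquad\lambda\in\mathbb R.\tag{4.1}$$
In particular, $S\le2\bar S+y$ and $\bar S\le2S+2y$ with probability at least $1-2e^{-y}$.

We also use that $Y=X/\sigma_0(X)$ is a skew Brownian motion (Harrison and Shepp, 1981; Lejay and Pigato, 2018). That is, $|Y|$ is a reflected Brownian motion, and the excursions of $Y$ are independently positive with probability $1/(1+\beta)$.

**Lemma 4.1.** *Let $a,b\in[1/M,M]$. Put $\omega=1+(y-x)^2$, $\bar\varphi=\varphi_{2M}(y-x)$ and $\bar K=(|x|+|y|)e^{-c(xy)_+}$, with $c=c(M)>0$ small.*

*(a) The function $R_\theta=\log p_\theta(x,y)-\log\varphi_{\sigma_\theta(x)}(y-x)$ vanishes for $a=b$. Its first two derivatives in $(a,b)$ are bounded by $C\omega e^{-c((x-\rho)(y-\rho))_+}$. Those of $\log p_\theta$ are bounded by $C\omega$.*

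*(b) The function $K_{a,b}/\log(b/a)$ extends to $a=b$ and equals $K$ at $a=b=1$. It and its first derivatives in $(a,b)$ are bounded by $C\bar K$. It is continuous in $(x,y)$, with piecewise derivatives bounded by $Ce^{-|x|+3|y-x|}$.*

*(c) For an interval $I$, let $F_I=\mathbf 1\{y\in I\}+\int_I\bar K(x-w,y-w)\,dw$. Then $F_I\le C\omega$ and*
$$\int F_I^2\,\bar\varphi\,dy\le C\int F_I\,\omega\,\bar\varphi\,dy\le C\int_Ie^{-|x-w|}\,dw.$$

*Proof.* If $x,y$ lie on the same side of $\rho$, then $R_\theta=\log(1\pm\kappa e^{-2uv})$, with $|\kappa|$ bounded away from one. Otherwise $|u|+|v|\le C|y-x|$. This gives (a).

Distinguishing whether $|y-x|\le|x|/2$ shows that
$$(1+|x|+|y|)^2e^{-c(xy)_+}\le Ce^{-|x|+3|y-x|}.\tag{4.2}$$
Part (b) follows from (2.3), (4.2), $\kappa=\tanh(\frac12\log(b/a))$ and $a(1+\kappa)=b(1-\kappa)$. For (c), use $\int_{\mathbb R}\bar K(x-w,y-w)\,dw=(y-x)^2+2/c$ and (4.2). ∎

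Let $\mu(dx)=dx/\sigma_0(x)^2$. By (2.1) and scaling, the transition density $q_r(x,y)$ over time $r$ with respect to $\mu$ is symmetric. For bounded $\delta$, it is bounded by $Cr^{-1/2}$ and Lipschitz in $y$ with constant $C/r$.

**Lemma 4.2.** *Consider (G) or (P), or $\delta\equiv0$.*

*(a) Events $\Omega_n$ as in (3.1) exist. The fractions $\hat A_\pm$ of $X_0,\dots,X_{n-1}$ on the two sides of $0$ converge to $A_\pm$ in probability.*

*(b) Let $\|g_n\|_\infty+\|g_n\|_1=O(1)$, and let $\int_{|x|>\epsilon\sqrt n}|g_n|\to0$ for every $\epsilon>0$. Then*
$$n^{-1/2}\sum_{k=1}^ng_n(X_{k-1})=\Lambda\,\mu(g_n)+o_P(1).$$

*Proof.* (a) The convergence $\bar X^n\to\bar X$ gives $\hat A_\pm\to A_\pm$. By Tanaka's formula it also shows that the local time of $\bar X^n$ at $0$ tends to $\Lambda$. By the Dambis–Dubins–Schwarz theorem, the local time field of $\bar X^n$ is a Brownian local time field at a time at most $\beta^2$. These fields are thus bounded and equicontinuous in probability. Consequently, bounds of the form (3.1) hold for the time that $X$ spends in $J=[j,j+1)$.

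Let $I_k=\int_{k-1}^k\mathbf 1_J(X_r)\,dr$. Since $\mathbb P_x(X_r\in J)\ge c$ for $x\in J$ and $r\le1$,
$$c\,\mathbf 1_J(X_{k-1})\le\mathbb E_{k-1}I_k\le c^{-1}\mathbb E_{k-1}\mathbf 1_J(X_k).$$
By (4.1), counts and occupation times are therefore comparable up to $C\log n$, simultaneously for $|j|\le n$. With high probability no other interval is visited.

(b) Let $\mathcal L$ be the local time of $X$ at $0$, and put $g_*(x)=\mathbb E_x\mathcal L_1=\int_0^1q_r(x,0)\,dr$. Then $\mu(g_*)=1$, and the Markov property gives $\mathbb E_x\mathcal L_1^2\le2\|g_*\|_\infty g_*(x)$. So the martingale $\mathcal L_n-\sum_kg_*(X_{k-1})$ has variance $O(\sqrt n)$. This proves the claim for $g_*$.

The function $g=g_n-\mu(g_n)g_*$ satisfies $\mu(g)=0$. Subtracting $q_j(x,0)$ from $q_j(x,y)$ yields
$$\sum_{j=1}^n\sup_x|\mathbb E_xg(X_j)|\le C\sqrt n\int|g(y)|\min\{1,(|y|/\sqrt n)^{1/2}\}\,dy=o(\sqrt n).$$
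Since $\sum_k\mathbb E|g(X_{k-1})|=O(\sqrt n)$, expanding the square gives $\mathbb E(\sum_kg(X_{k-1}))^2=o(n)$. ∎

The next lemma holds for all $\delta\ge0$. Call a sample *regular* if $|X_k|\le n^2$ and $|X_j-X_k|\ge n^{-12}$ for all $j\ne k$. Put
$$\Theta_n=\{\theta:\rho\in\{X_0,\dots,X_n\},\ n^{-14}\le a\wedge b\le n^3\}.$$
A *rounding* of $\theta$ is a parameter $\theta'$ with $|\rho'-\rho|\le n^{-13}$ whose log-levels are within $1/n$ of $\log(a\wedge n^{40})$ and $\log(b\wedge n^{40})$.

**Lemma 4.3.** *Let $n$ be large.*

*(a) With probability at least $1-n^{-10}$, if the sample is regular, every $\theta\in\Theta_n$ has a rounding with $2H(\theta')\le C\log n-\ell(\theta)$.*

*(b) Let the sample be regular, let $\rho$ be an observation, and let $a\wedge b<n^{-14}$. If some observation lies strictly on a side with volatility $a\wedge b$, then $L(\theta)<-n^3$.*

*(c) With high probability, each estimator has a rounding with $H(\theta')\le C\log n$. Here $b$ may first have to be replaced by $a$ if $\rho=X_{(n)}$, or $a$ by $b$ if $\rho=X_{(1)}$.*

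*Proof.* (a) Suppose $b>n^{40}$, and lower it to $n^{40}$. In (2.1), the factor $\varphi(v-u)$ changes by a factor $1+O(n^{-22})$. The remaining factor increases if $y>\rho$ and changes by a factor $1+O(n^{-37})$ otherwise. So $L$ decreases by at most $1$. The same applies to $a$.

In the resulting range, the derivatives of $L$ are bounded by a power of $n$ as long as $\rho$ crosses no observation. Hence a deterministic grid of $n^C$ points contains, for every $\theta\in\Theta_n$, a rounding with $\ell(\theta')\ge\ell(\theta)-2$. At each grid point, $\mathbb E\exp(\ell(\theta')/2+H(\theta'))\le1$. A union bound finishes the proof.

(b) Put $\sigma=a\wedge b$. Some step has $|v-u|\ge n^{-12}/\sigma$. Therefore $L\le n\log(1/\sigma)-n^{-24}/(2\sigma^2)<-n^3$.

(c) The Lebesgue transition densities at integer times are bounded by $1$. Also $\mathbb E|X_n|\le X_0+2\mathbb E|Y_n|=O(\sqrt n)$, so Doob's inequality gives
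$$\max_k|X_k|=O_P(\sqrt n).\tag{4.3}$$
Thus the sample is regular with high probability. For fixed $j$, with high probability the last $j$ steps avoid $0$ and so are a common multiple of Brownian increments. Letting $j\to\infty$ shows that, with high probability, $X_n$ is neither the largest nor the smallest observation.

Consider $\theta$ with $\rho$ an order statistic and $L(\theta)\ge L(\rho,n^2,n^2)-1\ge-2n\log n-4n$. Then $a\wedge b\le n^3$. By (b), if $\theta\notin\Theta_n$, then up to symmetry $b<a$ and $\rho=X_j$ is the largest observation, with $0<j<n$.

In that case the steps not involving $X_j$ satisfy $p_\theta\le\varphi_a(y-x)$. For the other two steps, the product of the prefactors in (2.1) is $4/(a+b)^2$. So $L(\theta)\le L(\rho,a,a)+\log4$, and $(\rho,a,a)\in\Theta_n$ by the same bounds.

In particular, the likelihood is bounded. The penalty lies in $[\log n,2\log n]$, so both estimators satisfy $\ell\ge-\log n-1$. Now apply (a). ∎

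For $y>x>\rho$ we have $p_\theta(x,y)\le2\varphi_b(y-x)$. Compare the masses of $[x+1,x+2]$ under $p_\theta$ and $p_0$. For bounded $\delta$, this gives $M\ge2\sup_n\beta$ and $c>0$ such that
$$H_x(\theta)\ge c\quad\text{if }x>\rho\text{ and }b\notin[2/M,M/2].\tag{4.4}$$
The same holds for $x<\rho$ with $a$ in place of $b$.

*Proof of Proposition 3.1.* Take $\theta'$ from Lemma 4.3(c). If $|\rho|\le\zeta\sqrt n$, there are at least $cn$ observations on each side of $\rho'$. Then (4.4) gives $\theta\in\Theta_c$.

If $\rho>\zeta\sqrt n$, (4.4) still gives $a'\in[1/M,M]$. For $\zeta\sqrt n/3\le|x|\le2\zeta\sqrt n/3$, the probability of reaching either threshold in one step is $O(e^{-cn})$. Up to this error, $p_{\theta'}(x,\cdot)$ is the $N(x,a'^2)$ density, and $p_0(x,\cdot)$ is the $N(x,1)$ or $N(x,\beta^2)$ density. Hence
$$C\log n\ge H(\theta')\ge c\big(s^2+(s-D)^2\big)-1.$$
This bounds $s^2$ and $D^2$ by $C\log n$. The case $\rho<-\zeta\sqrt n$ is symmetric. ∎

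## 5. Details on Step II

Put
$$\mathsf M(g)=\Sigma g-\sum_k\mathbb E_{k-1}g(X_{k-1},X_k),\qquad\|g\|^2=\sum_k\int g(X_{k-1},y)^2\varphi_{2M}(y-X_{k-1})\,dy.$$
By Lemma 4.1(c),
$$\|F_I\|^2\le C\sqrt n\,|I|\ \text{ on }\Omega_n,\qquad\mathbb E\|F_I\|^2\le C\sqrt n\,|I|.\tag{5.1}$$

We use the following case of van Handel (2011, Proposition A.2), which extends an inequality of van de Geer. For $\varsigma>0$ let
$$\|g\|_\varsigma^2=2\varsigma^2\sum_k\mathbb E_{k-1}\big[e^{|g|/\varsigma}-1-|g|/\varsigma\big].$$
Suppose that, on an event $F$, all members of a class $\mathcal G$ satisfy $\|g\|_\varsigma\le R$. Suppose also that $\mathcal G$ is covered by $\mathcal N(\epsilon)$ nonrandom brackets whose $\|\cdot\|_\varsigma$-length on $F$ is at most $\epsilon$. Then, for a universal $C$,
$$\mathbb P\big(F,\ \sup_{\mathcal G}\mathsf M\ge y\big)\le2e^{-y^2/(CR^2)}\quad\text{if }\ C\int_0^R\sqrt{\log\mathcal N(\epsilon)}\,d\epsilon\le y\le R^2/\varsigma.$$

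If $|g|\le\tau\omega$, then $\|g\|_{C\tau}\le C\|g\|$, because $p_0\le C\varphi_M(y-x)$. Consider a class bounded by $\tau\omega$ that, on $\Omega_n$, has $\|\cdot\|$-radius $O(R)$ and is covered by $O(\epsilon^{-4})$ brackets of length $\epsilon R$ for each $\epsilon\le1$. For such a class,
$$\mathbb P\big(\Omega_n,\ \sup|\mathsf M|\ge y\big)\le4e^{-cy^2/R^2}\qquad\text{for }CR\le y\le cR^2/\tau.\tag{5.2}$$

*Proof of Proposition 3.2(a).* We first show that, on $\Omega_n$,
$$H(\theta)\ge c\,d(\theta)^2-1,\qquad\theta\in\Theta_c.\tag{5.3}$$
The observations with $2\zeta\sqrt n\le|x|\le3\zeta\sqrt n$ give $H(\theta)\ge c(s^2+t^2)-1$, as in the preceding proof. Lemma 4.1(a) and the triangle inequality for the Hellinger distance give
$$H(\theta)\ge\tfrac12H(\rho,1,\beta)-C(s^2+t^2).$$
It therefore suffices to prove $H(\rho,1,\beta)\ge c\delta^2\sqrt n|\rho|$.

Let $|\rho|\ge R_0$, and let $x$ lie in the middle half of the interval between $0$ and $\rho$. By Lemma 4.1(a) and (4.2), one of the two kernels is within Hellinger distance $C\delta e^{-R_0/4}$ of $N(x,1)$, and the other is that close to $N(x,\beta^2)$. For large $R_0$ this gives $H_x\ge c\delta^2$. There are at least $c\sqrt n|\rho|$ such observations.

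Let $0<|\rho|<R_0$ and $x\in[1,2)$. By (2.2) and Lemma 4.1(b), $f_{\rho,1,\beta}(x,\cdot)$ has a jump of size $2\delta$ at $0$. It is $C\delta$-Lipschitz on each side of $0$ within $|y|<|\rho|\wedge1$. Its modulus therefore exceeds $\delta/2$ on an interval of length $c|\rho|$, so $H_x\ge c\delta^2|\rho|$. This proves (5.3).

Next consider $\Theta_c\cap\{d\le R\}$. Split the range of $\rho$ into $\lceil\epsilon^{-2}\rceil$ equal intervals $I$, and the ranges of $s$ and $t$ into $\lceil\epsilon^{-1}\rceil$ equal intervals each. On every resulting box, the oscillation of $f_\theta$ is at most
$$C\epsilon Rn^{-1/2}\omega+C(\delta+Rn^{-1/2})F_I.\tag{5.4}$$
Since $|I|\le2\epsilon^2\min\{R^2/(\delta^2\sqrt n),\sqrt n\}$, (5.1) bounds the norm of (5.4) by $C\epsilon R$. Also $|f_\theta|\le C\omega$ on $\Theta_c$.

By (5.2), for any small $c'>0$ and all large $R$, we have $\sup_{d\le R}\mathsf M(f_\theta)\le c'R^2$ on $\Omega_n$, except with probability $4e^{-cR^2}$. Moreover $\ell\le\mathsf M(f_\theta)-2H$, since $\log y\le2(\sqrt y-1)$. Together with (5.3), a union bound over dyadic values of $R$ proves both assertions. ∎

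**Lemma 5.1.** *The function $V$ is even, Lipschitz, and positive away from $0$. The ratio $V(\rho)/|\rho|$ tends to $4$ as $\rho\to0$ and to $2$ as $|\rho|\to\infty$.*

*Proof.* We use norms in $L^2(\varphi(y-x)\,dx\,dy)$. The function $\chi_\rho-\chi_{\rho'}$ is a diagonal translate of $\chi_{\rho-\rho'}$, so its squared norm is $V(\rho-\rho')$. This proves evenness and shows that $G_h$ exists. Lemma 4.1(c) gives the Lipschitz property, and the jump of $\chi_\rho$ gives positivity.

The indicator part of $\chi_\rho$ has norm $2\sqrt{|\rho|}$ and the integral part has norm $O(|\rho|)$. This gives the first limit.

For the second, note that $\int_{\mathbb R}K(x-w,y-w)\,dw=1+(y-x)^2$. For $\rho>0$, the function $\chi_\rho-(1-(y-x)^2)\mathbf 1\{0<x\le\rho\}$ is the difference of two translates of
$$2\cdot\mathbf 1\{y\le0\}-\int_{-\infty}^0K(x-w,y-w)\,dw-(1-(y-x)^2)\mathbf 1\{x\le0\}.$$
This expression equals $\pm\frac12e^{-2xy}$ for $xy>0$ and is $O(\omega)$ otherwise, so it has finite norm. Hence $\sqrt{V(\rho)}=\sqrt{2\rho}+O(1)$. ∎

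For the rest of the section let $D\to\infty$. Call $\theta$ *local* if $d(\theta)\le R$ and, in regime (P), also $\rho=0$. For local $\theta$ put
$$g_\theta=\delta\chi_\rho+n^{-1/2}\Big(\frac{(y-x)^2}{\sigma_0(x)^2}-1\Big)\big(s\mathbf 1\{x<0\}+t\mathbf 1\{x\ge0\}\big).$$
Then $|f_\theta|+|g_\theta|\le\tau_n\omega$ for some $\tau_n\to0$. In (G) we have $\log(b/a)\sim\delta$. With $I$ the interval between $0$ and $\rho$, (2.2) and Lemma 4.1 therefore give
$$|f_\theta-g_\theta|\le o(\delta)F_I+Cn^{-1/2}e^{-|x|+3|y-x|}+C\omega/n.$$
Thus $\|f_\theta-g_\theta\|=o_P(1)$. Expanding $\mathbb E_{k-1}e^{f_\theta}=1$ gives, uniformly over local $\theta$,
$$\ell(\theta)=\mathsf M(f_\theta)-\tfrac12\sum_k\mathbb E_{k-1}f_\theta^2+o_P(1),\qquad\sum_k(\mathbb E_{k-1}f_\theta)^2=o_P(1).\tag{5.5}$$

For fixed local coordinates we claim that, in probability,
$$\sum_k\mathbb E_{k-1}g_\theta g_{\theta'}\longrightarrow\tfrac\Lambda2\big(V_h(z)+V_h(z')-V_h(z-z')\big)+2A_-ss'+2A_+tt',\tag{5.6}$$
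where the first term is absent in (P).

For the threshold part, replace $p_0$ by $\varphi(y-x)$, at cost $O(\delta)\bar\varphi$. Then apply Lemma 4.2(b) to
$$g_n(x)=h_n^{-1}\int(\chi_{h_nz}-\chi_{h_nz'})^2\varphi(y-x)\,dy.$$
Its hypotheses follow from Lemma 4.1(c) and $h_n=o(\sqrt n)$, and $\mu(g_n)\to V_h(z-z')$ by Lemma 5.1. For the level part, the conditional second moment of the bracket in $g_\theta$ is $2+O(e^{-|x|})$.

The cross terms vanish by the Cauchy–Schwarz inequality. Indeed, the threshold part is negligible on $|x|>\epsilon\sqrt n$, while the expected fraction of observations with $|x|\le\epsilon\sqrt n$ is $O(\epsilon)$. This proves (5.6).

The next proof follows the orthogonality principle of Jacod (1997).

**Lemma 5.2.** *Let $g$ be a linear combination of functions $g_\theta$ with fixed local coordinates, and let $Q$ be the limit of $\sum_k\mathbb E_{k-1}g^2$. Let $\psi$ be bounded and measurable with compact support, and let $\mu_*$ be the limit of $\mu$. For every bounded $\bar W$-measurable $U$,*
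$$\mathbb E\Big[U\exp\Big(i\mathsf M(g)+i\sum_{k=1}^n\psi(\sqrt nX_k)\Big)\Big]\to\mathbb E[Ue^\Psi],\qquad\Psi=-\frac Q2+\Lambda\int(e^{i\psi}-1)\,d\mu_*.$$
*With $g=0$, this also holds for $\delta\equiv0$.*

*Proof.* Let $\eta_k=g(X_{k-1},X_k)-\mathbb E_{k-1}g+\psi(\sqrt nX_k)$ and $e_k=\mathbb E_{k-1}e^{i\eta_k}-1$. Since $|g|\le C\tau_n\omega$, a Taylor expansion and (5.5) give
$$\sum_ke_k=-\tfrac12\sum_k\mathbb E_{k-1}g^2+n^{-1/2}\sum_k\int(e^{i\psi(w)}-1)\,q_1(X_{k-1},w/\sqrt n)\,\mu(dw)+o_P(1).$$
By Lemma 4.2(b) and the symmetry of $q_1$, this tends to $\Psi$.

By Lemma 4.1(c), $|e_k|\le C/n+w_n(X_{k-1})$ for functions $w_n\ge0$ with $\|w_n\|_\infty\to0$ and $\|w_n\|_1\le C/\sqrt n$. Hence $\prod_k(1+e_k)\to e^\Psi$ in probability. For $\lambda>0$ and large $n$, expanding the product and using $q_j\le Cj^{-1/2}$ gives
$$\mathbb E\prod_k\big(1+\lambda w_n(X_{k-1})\big)\le2\sum_{j\ge0}\frac{(C\lambda)^j}{(j/2)!}.$$
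So the martingale $\mathcal Z_k=\prod_{j\le k}e^{i\eta_j}/(1+e_j)$ has a maximum that is bounded in every $L^p$. It remains to prove that $\mathcal Z_n\to1$ weakly in $L^2$.

We have $\mathbb E\mathcal Z_n=1$. By Itô's representation theorem, it suffices to test against $\int_0^1\phi\,d\bar W$ with $\phi$ bounded, continuous and adapted. With $\Delta_kW=\sqrt n(\bar W_{k/n}-\bar W_{(k-1)/n})$,
$$\Big|\mathbb E\Big[\mathcal Z_n\int_0^1\phi\,d\bar W\Big]\Big|\le\frac C{\sqrt n}\,\mathbb E\sum_k|\mathcal Z_{k-1}|\,\big|\mathbb E_{k-1}[e^{i\eta_k}\Delta_kW]\big|+o(1).$$
Each conditional expectation has modulus at most $\sqrt{2|e_k|}$. By Cauchy–Schwarz, the terms with $|X_{k-1}|\le\epsilon\sqrt n$ contribute $O(\sqrt\epsilon)$. For the other terms, $\eta_k$ is conditionally an even function of $\Delta_kW$, up to an $L^2$ error $O(e^{-c\epsilon\sqrt n})$. They contribute $o(1)$. ∎

*Proof of Proposition 3.2(b).* Partition the local parameters into the boxes used in (5.4). On each box, apply (5.2) to the differences from a fixed member, with radius $C\epsilon$ and $\tau=2\tau_n$. For large $n$, all oscillations of $\mathsf M(f_\theta)$ are at most $\sqrt\epsilon$ on $\Omega_n$, except with probability $C\epsilon^{-4}e^{-c/\epsilon}$. The second term of $\ell$ in (5.5) is equicontinuous by (5.4).

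With Lemma 5.2, it follows that $\ell$ converges stably on $\{\Lambda>0\}$, in the supremum norm over local parameters, to
$$\sqrt\Lambda\,G_h(z)-\tfrac\Lambda2V_h(z)+\sqrt{2A_-}\,\eta_-s-A_-s^2+\sqrt{2A_+}\,\eta_+t-A_+t^2.$$
Here $G_h,\eta_-,\eta_+$ and $\bar X$ are independent, and the first two terms are absent in (P).

In (G), the limit tends to $-\infty$ at infinity because $V_h(z)\asymp|z|$. A continuous Gaussian process with nondegenerate increments has at most one maximizer (Kim and Pollard, 1990, Lemma 2.6). The argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) and the identity $\Lambda V_h(z)=V_{h/\Lambda}(\Lambda z)$ finish this case.

In (P), let $\rho=w/\sqrt n$ with $w,s,t$ bounded. By Lemma 4.1(b), replacing $K_{a,b}(x-\rho,y-\rho)$ by $K_{1,\beta}(x,y)$ changes its sum over the sample by $O_P(1)$, uniformly. From (2.1) and (2.3),
$$\int K_{1,\beta}(x,y)\,p_0(x,y)\,dy=2(1-1/\beta)\,\varphi(x/\sigma_0(x)),$$
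and the $\mu$-integral of this function is $1-\beta^{-2}$. Also $\mathsf M(K_{1,\beta})=O_P(n^{1/4})$. Lemma 4.2(b) and (2.2) now give
$$\ell(w/\sqrt n,a,b)=\ell(0,a,b)+2\delta_*N_n(w)-(1-e^{-2\delta_*})\Lambda w+o_P(1),$$
where $N_n$ is the signed counting function of the points $\sqrt nX_k$.

By Lemma 5.2, these points converge jointly with $\ell(0,a,b)$ to a conditionally independent Poisson process with intensity $\Lambda\mu_*$. The threshold part thus has the limit $\Pi(\Lambda w)$. This function decreases between its jumps and tends to $-\infty$ in both directions. Its values at distinct jumps differ almost surely, so its maximizer is unique and well separated. In a Skorohod representation, the finitely many points in a compact interval converge. Hence so does any tight sequence of near-maximizers. ∎

## 6. Details on Step III

We first study the likelihood when there is no threshold. Let $B_0,\dots,B_n$ be a random walk with standard normal steps $\xi_k$, and evaluate $L$ at this sample. Put
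$$m(\rho)=\sum_{k=1}^n\mathbf 1\{B_{k-1}>\rho\},\qquad S(\rho)=\sum_{k=1}^n(\xi_k^2-1)\mathbf 1\{B_{k-1}>\rho\},\qquad T=\frac S{2\sqrt m},$$
with $T=0$ if $m=0$. The gain from fitting a second volatility above $\rho$ is
$$\Gamma(\rho,a)=\sup_bL(\rho,a,b)-L(\rho,a,a).$$

**Proposition 6.1.** *Let $\rho$ range over $B_0,\dots,B_n$.*

*(a) $\Gamma(\rho,a)=(T-\sqrt m\log a)^2+O_P(1)$, uniformly in $\rho$ and $|\log a|\le n^{-1/2}\log n$.*

*(b) $\max_\rho T^2=(1+o_P(1))\log\log n$. The same holds for the maximum over $m\le\sqrt n$.*

*(c) $\max_\rho\big[T^2-\epsilon\log(n/(m+1))\big]\le O_P(1)$ for every $\epsilon>0$.*

To separate the increments from the positions of the walk, we use blocks. Fix an integer $l\ge2$ and a time grid $k_0+l\mathbb Z$. A *block* is a set $\{k+1,\dots,k+l\}$ of steps of the walk, with $k$ in the grid. Its *height* is $B_k$, and its *residual* is
$$\sum_{i=k+1}^{k+l}(\xi_i^2-1)-\Big(\frac{(B_{k+l}-B_k)^2}l-1\Big).$$
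The residuals are independent centered $\chi^2_{l-1}$ variables, and they are independent of all the heights. Let $S^l(\rho)$ be the sum of the residuals of the blocks of height above $\rho$. Let $J(\rho)$ be $l-1$ times the number of these blocks, and put $T^l=S^l/(2\sqrt J)$.

**Lemma 6.2.** *There is $\nu\ge2$ such that a walk of $N$ steps is* typical *with probability at least $1-CN^{-8}$. This means that it is regular after subtracting $B_0$, that $|B_j-B_k|\le|j-k|^{1/2}\log N$ for all $j,k$, and that every observation $\rho$ with $m\ge N^{1/20}$ satisfies:*

*(i) $|\Gamma(\rho,a)-(T-\sqrt m\log a)^2|\le1$ for $|\log a|\le N^{-1/2}\log N$;*

*(ii) $|T|\le(\log m)^\nu$;*

*(iii) $|T-T^l|\le1$ and $m/2\le J\le2m$, for every time grid with $(\log m)^\nu\le l\le m^{1/4}$.*

*Proof.* Let $B_0=0$ and let $N$ be large. Regularity and the increment bound hold with the required probability. In this proof, $\lesssim$ hides a fixed power of $\log N$.

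Let $d_k$ be martingale differences with $|d_k|\le C(1+\xi_k^2)I_k$, where the $I_k$ are predictable indicators. For $|\lambda|\le c$, the process $\exp(\lambda\sum d_k-C\lambda^2\sum I_k)$ is a supermartingale. Taking $\lambda=\pm c/\sqrt j$ for $j\le N+1$ shows that
$$\Big|\sum d_k\Big|\lesssim\Big(1+\sum I_k\Big)^{1/2}\tag{6.1}$$
except with probability $N^{-40}$.

We use (6.1) and (4.1) simultaneously for all time grids and all $\rho\in N^{-20}\mathbb Z\cap[-2N^2,2N^2]$. By regularity, moving $\rho$ to a neighboring point of this set changes each sum below by $\lesssim1$. The bounds therefore hold for all $\rho$, including one-sided limits. In particular $|S|\lesssim\sqrt{m+1}$, which gives (ii).

*Observations near $\rho$.* The variables
$$c_k=(B_k-\rho)_+-(B_{k-1}-\rho)_+-\xi_k\mathbf 1\{B_{k-1}>\rho\}$$
are nonnegative. Going back to the last visit below $\rho$, or to time $0$, shows that $(B_N-\rho)_+-(B_0-\rho)_+\le\sqrt{m+1}\log N$. With (6.1), this gives $\sum c_k\lesssim\sqrt{m+1}$.

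Since $\mathbb E_{k-1}(c_k\wedge1)\ge c\mathbf 1\{|B_{k-1}-\rho|\le1\}$, (4.1) shows that $\lesssim\sqrt{m+1}$ observations lie within distance $1$ of $\rho$. Thus $\sqrt{m(\rho-1)+1}-\sqrt{m(\rho)+1}\lesssim1$. Summing over unit intervals,
$$\#\{k:|B_{k-1}-\rho|\le w\}\lesssim w(\sqrt m+w),\qquad1\le w\le N.\tag{6.2}$$

*Proof of (iii).* The indicator $\mathbf 1\{B_{k-1}>\rho\}$ can differ from that of its block only if $|B_{k-1}-\rho|\le\sqrt l\log N$. By (6.2), this happens $\lesssim\sqrt{lm}$ times. Hence $|m-J|\lesssim\sqrt{lm}+m/l\lesssim m/l$.

The difference $S-S^l$ has three parts: the steps just counted, the subtracted terms in the residuals, and at most $2l$ steps outside complete blocks. Apply (6.1) to the first part, and to the second in block time. This gives
$$|S-S^l|\lesssim(lm)^{1/4}+\sqrt{m/l}+l\lesssim\sqrt{m/l}.$$
So $|T-T^l|\lesssim l^{-1/2}$. Since $\log N\le20\log m$, (iii) follows for large $\nu$.

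*Proof of (i).* Put $q(r)=-mr-\frac12(m+S)(e^{-2r}-1)$. Then
$$L(\rho,a,b)-L(\rho,a,a)=q(\log b)-q(\log a)+\Sigma R_\theta,\tag{6.3}$$
where the Gaussian term in $R_\theta$ assigns $x=\rho$ to the lower side. Only values of $b$ for which (6.3) is nonnegative matter. Applying the formula for $q$ to all $N$ steps gives $-\ell(\rho,a,a)\lesssim1$. So Lemma 4.3(a),(b) provides a rounding with $H(\theta')\lesssim1$. By (4.4), $b\in[1/M,M]$.

Expand $\Sigma R_\theta$ at $a=b=1$. Steps with $|B_{k-1}-\rho|>2\log N$ are negligible by Lemma 4.1(a), and by (6.2) there are $\lesssim\sqrt m$ other steps. The first derivative of $R_\theta$ is a difference of two scores, hence a martingale difference. With $r=|\log a|+|\log b|$, (6.1) yields
$$|\Sigma R_\theta|\lesssim m^{1/4}r+m^{1/2}r^2.$$

On compact sets, $q(r)\le C|S||r|-cmr^2$. Also $|\log a|\lesssim m^{-1/2}$. Nonnegativity of (6.3) therefore forces $|\log b|\lesssim m^{-1/2}$. In this range, (6.3) equals
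$$S\log b-m\log^2b-S\log a+m\log^2a+o(1).$$
Maximizing over $\log b$ gives (i). ∎

*Proof of Proposition 6.1.* The main point is to extend Lemma 6.2 to small $m$. We do this by applying it to windows around the maximum of the walk. We need the classical bounds
$$\mathbb P\Big(\max_{k\le i}B_k\le B_0\Big)\ge\frac c{\sqrt{i+1}},\qquad\mathbb P\Big(\max_{k\le i}B_k\le B_0+y\Big)\le\frac{C(1+y)}{\sqrt{i+1}}\quad(y\ge0);\tag{6.4}$$
see Kozlov (1976). Let $k^*$ be the time of the maximum. By the arcsine law, $2\sqrt n\le k^*\le n-2\sqrt n$ with high probability. Condition on such a value. The walks $B_{k^*\pm i}-B_{k^*}$ are then independent and conditioned to stay negative.

For $i\le\sqrt n$, consider the steps in the window $[k^*-i,k^*+i]$. By (6.4), their density with respect to independent normal steps is at most
$$C(1+|B_{k^*+i}-B_{k^*}|)(1+|B_{k^*-i}-B_{k^*}|).$$
This density has $L^2$ norm $O(i)$. By Cauchy–Schwarz, the window is atypical with probability $O(i^{-3})$.

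We also need a repulsion bound of the kind proved by Ritter (1981). If $n'$ is the length of one of the two conditioned walks, then
$$\mathbb P\big(B_{k^*}-B_{k^*\pm i}\le y\mid k^*\big)\le C(1+y)^3\,i^{-3/2}\sqrt{n'/(n'-i+1)}.$$
To see this, apply (6.4) to the first third of the $i$ steps, to the reversed last third, and to the remaining $n'-i$ steps. Use the density bound $Ci^{-1/2}$ for the middle third. For $y=i^{1/8}$, the sum over $i\ge i_0$ is $O(i_0^{-1/8})$.

Thus, with probability arbitrarily close to one for large fixed $i_0$, all windows with $i_0\le i\le\sqrt n$ are typical, and $B_{k^*\pm i}<B_{k^*}-i^{1/8}$ for all $i\ge i_0$. We work on this event and assume that the whole walk is typical.

If $m>n^{1/18}$, Lemma 6.2 applies directly. Otherwise take $i=(m\vee m_0)^9$, where $m_0\ge 2i_0$ is a large constant. One of $B_{k^*},\dots,B_{k^*+m}$ is at most $\rho$, so $\rho\ge B_{k^*}-\sqrt m\log(2i)$. It follows that
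$$B_{k^*\pm j}\le\rho-j^{1/8}/2\qquad\text{for }j\ge i/2.$$
Hence $m,T,J$ and $T^l$ are the same for the window as for the whole walk. By (2.1), the steps outside the window change $\Gamma$ by at most $C\sum_{j\ge i}e^{-cj^{1/4}}\le1$. So (i)–(iii) hold for all $m\ge m_0$, with $2$ in place of $1$ in (i).

For $m<m_0$ the window has fixed length, and both of its ends lie below $\rho$. We may then insert the telescoping factors $\sigma_\theta(y)/\sigma_\theta(x)$ into its likelihood. By (2.1),
$$p_\theta(x,y)\frac{\sigma_\theta(y)}{\sigma_\theta(x)}\le2\sup_\sigma\varphi_\sigma(y-x)\le\frac1{|y-x|}.$$
Since the window is typical, $\Gamma$ and $T$ are bounded by a constant depending on $m_0$. This proves (a).

For (b), list the blocks in decreasing order of height. Since residuals and heights are independent, we can write $T^l=U_J/(2\sqrt J)$, where $U$ is a random walk with centered $\chi_1^2$ steps. The theorem of Darling and Erdős (1956) implies
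$$\max_{1\le j\le x}\frac{U_j^2}{4j}=(1+o_P(1))\log\log x\qquad(x\to\infty).\tag{6.5}$$
Use (iii) with $l_1=\lceil(\log n)^\nu\rceil$ for $m\ge l_1^4$, and with $l_2=\lceil(4\log l_1)^\nu\rceil$ for $l_2^4\le m<l_1^4$. For $m<l_2^4$, (ii) gives $T^2=o(\log\log n)$. The upper bound follows from (6.5).

For the lower bound, (6.5) shows that the range $l_1^5\le j\le\sqrt n/4$ already contributes $(1+o_P(1))\log\log n$. All steps of $U$ up to time $n$ are $O(\log^2n)$ with high probability. So rounding $j$ up to a multiple of $l_1-1$ changes $U_j/\sqrt j$ by $o_P(1)$, uniformly. Each such multiple equals $J(\rho)$ for an observation $\rho$. This observation has $m\ge l_1^4$, so (iii) applies and gives $m\le\sqrt n$. This proves (b).

For (c), the range $m\le\sqrt n$ is covered by (b). For $m>\sqrt n$, use (iii) with $l_1$. On each range $2^{-i-1}n<j\le2^{-i}n$ with $2^{-i}n\ge\sqrt n/2$, the maximal form of Bernstein's inequality gives, for fixed $y,\epsilon'>0$ and large $n$,
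$$\mathbb P\big(\max_jU_j^2/j>y+\epsilon'i\big)\le2e^{-c(y+\epsilon'i)}.$$
Sum over $i$ and let $y\to\infty$. ∎

*Proof of Proposition 3.3.* We treat $\rho>\zeta\sqrt n$. The other side is the same with $A_-$ and $A_+$ exchanged.

After the first zero of $Y$, flip each negative excursion independently with probability $(\beta-1)/(2\beta)$. The result is a Brownian motion $B$. Only $O_P(1)$ excursions reach height $\zeta\sqrt n/4$ by time $n$, and $\beta\to1$. So with high probability $Y=B$ wherever $|Y|\ge\zeta\sqrt n/4$.

Steps lying below $\rho-\zeta\sqrt n/4$ contribute $O(e^{-cn})$ to $L(\rho,a,b)-L(\rho,a,a)$, uniformly in $b$. All increments are $O(\log n)$ with high probability. Put $\lambda=m/n$, and evaluate $m$ and $T$ for $B$ at $\rho/\beta$. Proposition 6.1(a) then gives
$$\sup_b\ell(\rho,a,b)-\ell(\rho,a,a)=\big(T-\sqrt\lambda(s-D)\big)^2+O_P(1).\tag{6.6}$$

Lemma 4.1(a) and (4.2) give $\Sigma R_{\theta_0}=O_P(D)$. On each side of $0$, the sum of $(X_k-X_{k-1})^2/\sigma_0(X_{k-1})^2-1$ is $O_P(\sqrt n)$, since the conditional means are $O(e^{-|X_{k-1}|})$. Expanding the Gaussian likelihoods for $|s|\le\frac12\log n$, we obtain
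$$\ell(\rho,a,a)=-(s-\hat s)^2-\hat A_-\hat A_+D^2+O_P(1+D),\qquad\hat s=\hat A_+D+O_P(1).$$

Add this to (6.6) and maximize over $s$. On $\Omega_n$ we have $\hat A_-\ge c$ and $\lambda\le\hat A_+-c$. The maximizer of the quadratic is therefore $O_P(\sqrt{\log n})$ and lies in the permitted range. The profile over $\Theta_r$ equals, uniformly in $\rho$,
$$P(\rho)=\frac{\big(T+\sqrt\lambda\,\hat A_-D+O_P(1)\big)^2}{1-\lambda}-\hat A_-\hat A_+D^2+O_P(1+D).\tag{6.7}$$
Since $\lambda\hat A_-^2/(1-\lambda)\le\lambda\hat A_-\le\hat A_-\hat A_+-c^2$, it follows that
$$P(\rho)\le CT^2-cD^2+O_P(1).\tag{6.8}$$

Part (a) follows from Proposition 6.1(b). Part (b) follows from Proposition 6.1(c), because $\operatorname{pen}(\rho)\le\log(n(m+2))$.

For (c), first consider $\lambda>1/\log\log n$. There, (6.8) and Proposition 6.1(c) give $\max P\le-cD^2+o_P(\log\log n)$. On the range $\lambda\le1/\log\log n$, (6.7) and Proposition 6.1(b) give
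$$\max P=\big(1-c_*A_-A_++o_P(1)\big)\log\log n.$$
The lower bound here uses that, by (3.1), all thresholds with $m\le\sqrt n$ are remote. ∎

## 7. Details on Step IV

*Proof of Proposition 3.4.* Now $\beta\to\infty$. Realize $|Y|=|B|$ with $B_r=Y_0+\sqrt n\bar W_{r/n}$, and note that $Y_0/\sqrt n\to x_*\wedge0$. Again $\mathbf 1_{\mathcal E_n}\to\mathbf 1\{\Lambda>0\}$.

By (2.1) and scaling, the density of $Y_k$ at $y>0$ is at most $C/(\beta\sqrt k)+Cy/k$. Hence
$$\mathbb E\,\#\{1\le k\le n:0<Y_k\le y\}\le C\big(y\sqrt n/\beta+y^2\log n\big).\tag{7.1}$$
By Lemma 5.2, the points $\sqrt n|B_k|$ converge stably to a Poisson process with intensity $\Lambda$ on $(0,\infty)$. By (7.1), those in a bounded interval come from negative observations with high probability. This proves $\sqrt n\rho^-\to Z/\Lambda$.

Lemma 4.2(b) and (7.1) also show that $(\Lambda+o_P(1))\sqrt n$ observations lie in $[-2,-1]$. We may therefore work on the event that their number is at least $\zeta\sqrt n$. Let $\theta=(\rho,a,b)$ be either estimator.

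*Localization.* Lemma 4.3(c) gives an $x\in[-2,-1]$ with $H_x(\theta')\le Cn^{-1/2}\log n$. Consider any deterministic sequence $(x,\theta')$ with this property. Along a subsequence, $x$ converges and $p_{\theta'}(x,\cdot)$ converges almost everywhere to the limit of $p_0(x,\cdot)$, which is
$$p_*(y)=\big(\varphi(y-x)+\varphi(y+x)\big)\mathbf 1\{y<0\}.$$

On each side of $\rho'$, the density $p_{\theta'}(x,\cdot)$ is a combination of two Gaussian densities with bounded coefficients. Pass to a further subsequence along which $\rho'$ and all centers, scales and coefficients converge in the extended reals. On each side of $\lim\rho'$, the limit is then almost everywhere equal to a smooth function. The jump of $p_*$ forces $\rho'\to0$. Comparing the limits on $y<0$ forces $a'\to1$ and $\kappa'\to1$, that is, $b'\to\infty$. In particular, the replacement in Lemma 4.3(c) does not occur.

Between $0$ and $\rho'$, one of the two densities is at least $c$ and the other is $o(1)$. So $H_x(\theta')\ge c|\rho'|$. We conclude that, with high probability,
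$$a\to1,\qquad b\to\infty,\qquad|\rho|\le\bar\rho:=n^{-1/2}\log^2n.$$

If $\beta\le n^{2/5}$, then also $b\asymp\beta$. Indeed, from $[-2,-1]$ the chain $Y$ moves to $[1,2]$ with probability at least $c/\beta$. By (4.1), at least $cn^{1/10}$ observations lie in $[\beta,2\beta]$. One of them has $H_x(\theta')=o(1)$. Comparing the masses of $[x+\beta,x+2\beta]$, as in (4.4), gives $b\asymp\beta$.

*The slope of the likelihood.* Put $\mathcal K(w)=\sum_kK_{a,b}(X_{k-1}-w,X_k-w)$. We claim that, uniformly in $|w|\le\bar\rho$,
$$c\sqrt n\le\mathcal K(w)\le O_P(\sqrt n).\tag{7.2}$$
All summands are nonnegative. By (4.1), at least $c\sqrt n$ steps have both ends in $[-2,-1]$. This gives the lower bound.

For the upper bound, (2.3) shows that each summand is at most $(2/a)K(u,v)$, with $u,v$ computed at threshold $w$. Suppose that $b\asymp\beta$, or that both ends of the step lie below $-\bar\rho$. Then $|u|\ge c|Y_{k-1}|-1$ and $|v-u|\le C|Y_k-Y_{k-1}|+1$. By (4.2), the summand is at most
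$$C\exp\big(-c|Y_{k-1}|+C|Y_k-Y_{k-1}|\big).\tag{7.3}$$
The sum of (7.3) has expectation $O(\sqrt n)$.

It remains to treat the other steps when $\beta>n^{2/5}$. Only $O_P(\log^2n)$ observations lie in $[-\bar\rho,0]$. By (4.3) and (7.1), only $O_P(n^{1/5}\log n)$ observations are positive. So there are at most $n^{1/4}$ such steps with high probability.

Put $w_k=|(X_k-\rho)_+-(X_{k-1}-\rho)_+|/b$, and compare $\theta$ with $(\rho,a,2b)$. Doubling $b$ increases $\log\varphi(v-u)$ by at least $3w_k^2/8$. The remaining factor in (2.1) increases if $y\le\rho$ and is reduced by at most a factor $8$ otherwise. Since $b$ is nearly optimal, $\sum w_k^2\le Cn^{1/4}$, and hence $\sum w_k\le Cn^{1/4}$. Finally, with high probability,
$$K(u,v)\le1+|v-u|\le w_k+C\log n\qquad\text{for all }k.$$
These steps thus contribute $O(n^{1/4}\log n)$, which proves (7.2).

*Thresholds to the left of $\rho^-$.* Suppose that $-\bar\rho\le\rho<\rho^-$, with $j\ge1$ of $X_1,\dots,X_n$ in $(\rho,0)$. For $Rj\le\sqrt n$, the count in $(-Rj/\sqrt n,0)$ has compensator at least $cRj$. By (4.1), this count is at most $j$ with probability at most $e^{j-cRj/2}$. Summing over $j$ gives $\sqrt n|\rho|\le O_P(1)\,j$, uniformly. By (2.2) and (7.2),
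$$L(\rho^-,a,b)-L(\rho,a,b)\ge j\big(2\log(b/a)-O_P(1)\big).$$

*Thresholds to the right of $0$.* Suppose that $0<\rho\le\bar\rho$, with $j\ge1$ of $X_1,\dots,X_n$ in $(0,\rho]$. For $\beta>n^{2/5}$, (7.1) excludes this with high probability. Otherwise $b\asymp\beta$.

By (2.1), $p_0(X_{k-1},y)\le C\beta^{-2}e^{-|Y_{k-1}|}$ for $0<y\le1$. So the count in $(0,y]$ has compensator at most $y\,\Xi$, where $\Xi=O_P(\sqrt n/\beta^2)$. For deterministic $\Xi_0$, apply (4.1) with $e^\lambda=R$. The probability that $\Xi\le\Xi_0$ and that $(0,1\wedge j/(R\Xi_0)]$ contains at least $j$ observations is at most $(e/R)^j$. Summing over $j$ gives $j\beta^2\le O_P(1)\sqrt n\rho$, uniformly. Consequently,
$$L(\rho^-,a,b)-L(\rho,a,b)\ge c\sqrt n\rho-2j\log(C\beta),$$
and the right side divided by $j$ tends to infinity in probability, uniformly.

In both cases the gain per observation passed diverges, while the penalty changes by at most $\log2$ per observation. Hence $\rho=\rho^-$ with high probability. ∎

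## 8. Proofs of the lower bounds and of Corollary 2.4

*Proof of Theorem 2.3(b) and (c).* Let $\rho_1>0$ be the second threshold in normalized units, and let $\mathbb P_0,\mathbb P_1$ be the two laws of the sample. Their Kullback–Leibler divergence is $-\mathbb E\,\ell(\rho_1,1,\beta)$.

For bounded $\delta$, the inequality $e^f-1-f\le f^2\max(1,e^f)$, (2.2) and (5.1) bound the divergence by $C\delta^2\sqrt n\rho_1$. In (E), (2.2) and (7.3) bound it by $C\sqrt n\rho_1$. In every case it is bounded in $n$. So events whose $\mathbb P_0$-probability is bounded away from zero also have $\mathbb P_1$-probability bounded away from zero.

In (b), let $F_n$ be the whole sample space. In (c), let $F_n=\{\min_kX_k<0,\ \max_kX_k>\rho_1\}$, on which the path hits both thresholds. In both cases $\liminf_n\mathbb P_0(F_n)>0$. One of the events $F_n\cap\{\check\rho\ge\rho_1/2\}$ and $F_n\cap\{\check\rho<\rho_1/2\}$ has $\mathbb P_0$-probability at least $\mathbb P_0(F_n)/2$. The first is an error under $\mathbb P_0$, and the second is an error under $\mathbb P_1$. ∎

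*Proof of Corollary 2.4.* It suffices to argue along subsequences in a single regime. By Theorem 2.3(a) and Proposition 3.4, $\tilde\alpha_n/\alpha_n\to1$ in probability. The estimated contrast satisfies $\tilde\delta_n/\delta_n\to1$ in (G) and (P), and $\tilde\delta_n\to\infty$ in (E).

Along a further subsequence these limits hold almost surely. The estimated parameters then lie in the same regime as the true ones, with an equivalent rate. By Theorem 2.3(a), the bootstrap law, scaled by $r_n$, converges to the law of $Z/\Lambda$. The coverage statement follows once this law has no atoms.

In (P) and (E), this holds because $Z$ is a point of a Poisson process. In (G), condition on $\Lambda$ and fix $z_0$. Consider the increments of $\sqrt\Lambda G_h-\Lambda V_h/2$ from $z_0$ to $z_0+\epsilon j$, for $j=1,\dots,k$, divided by $\sqrt\epsilon$. By Lemma 5.1, they converge in law as $\epsilon\to0$ to a centered Gaussian random walk. By (6.4), $z_0$ is the maximizer with probability at most $C/\sqrt k$, and $k$ is arbitrary. ∎
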